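\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\DeclareMathOperator*{\osc}{osc}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}

\numberwithin{equation}{section}

\title[Orthotropic $p-$harmonic functions without regularization]{$C^1$ regularity of planar\\ orthotropic $p-$harmonic functions\\ without regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bousquet and Brasco that orthotropic $p-$harmonic functions of two variables are $C^1$, for every $1<p<\infty$. The proof works directly on the weak solution and takes no result from elliptic regularity theory.
\end{abstract}

\maketitle

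\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{The result}
Fix $1<p<\infty$ and an open set $\Omega\subset\mathbb{R}^2$. We consider the functional
\[
\mathfrak{F}(\varphi;\Omega')=\frac1p\,\int_{\Omega'}\big(|\varphi_{x_1}|^p+|\varphi_{x_2}|^p\big)\,dx,\qquad \Omega'\Subset\Omega\ \mbox{ open}.
\]
A function $U\in W^{1,p}_{\rm loc}(\Omega)$ is a {\it local minimizer} if $\mathfrak{F}(U;\Omega')\le \mathfrak{F}(U+\varphi;\Omega')$ for all such $\Omega'$ and all $\varphi\in W^{1,p}_0(\Omega')$. Equivalently, $U$ is a local weak solution of the {\it orthotropic $p-$Laplace equation}, that is
\begin{equation}
\label{weak}
\sum_{i=1}^2\int_{\Omega'}|U_{x_i}|^{p-2}\,U_{x_i}\,\varphi_{x_i}\,dx=0,\qquad \mbox{ for all }\Omega'\Subset\Omega,\ \varphi\in W^{1,p}_0(\Omega').
\end{equation}
This note contains a new proof of the following result of Bousquet and Brasco \cite{BB}.

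\begin{main}
Let $1<p<\infty$. If $U\in W^{1,p}_{\rm loc}(\Omega)$ is a local minimizer of $\mathfrak{F}$, then $U\in C^1(\Omega)$.
\end{main}

\begin{oss}
Two recent preprints go beyond continuity of the gradient. Katgi \cite{Ka} obtains the sharp class $C^{1,1/(p-1)}$ for $p>2$, by means of smooth approximations and the known Lipschitz estimate. Miao and Xiao \cite{MX} obtain $C^{1,\alpha}$ regularity for every $p$, taking the Main Theorem as their starting point. No H\"older estimate is claimed here.
\end{oss}

\subsection{Method of proof}
We first describe the earlier proofs. The one in \cite{BB} adapts a scheme of Santambrogio and Vespri \cite{SV}. It combines the Lipschitz estimates of \cite{BBJ,FF} with a De Giorgi--type lemma and an iterated alternative.

The simplest proof we know of is due to Lindqvist and Ricciotti \cite{LR}, for $p\ge 2$. They approximate $U$ by solutions $u^\varepsilon$ of regularized equations. By differentiating these equations, they show that the functions $|u^\varepsilon_{x_j}|^{(p-2)/2}\,u^\varepsilon_{x_j}$ are locally bounded in $W^{1,2}$ and obey the maximum and minimum principles. An argument of Lebesgue \cite{Le} then gives equicontinuity. The range $1<p<2$ follows either by duality, or by Ricciotti's variant \cite{Ri}, which also needs a Moser iteration.

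All these proofs require the $u^\varepsilon$ to be twice differentiable. This is itself a regularity theorem for a quasilinear equation, and it is quoted from the classical theory. It is spelled out in \cite[Lemma 2.1]{Ka}, through a gradient bound, the De Giorgi--Nash theorem and Schauder estimates.
\vskip.2cm
We keep Lebesgue's argument, but we apply it to a {\it difference quotient $w$ of the weak solution itself}. We also start from the singular range $1<p\le2$, where the energy controls $\nabla w$ rather than the gradient of some nonlinear expression. Testing the equation gives two facts:
\begin{itemize}
\item a weighted $L^2$ bound on $\nabla w$, uniform in the increment;
\vskip.1cm
\item the inequality
\[
\log\left(\frac Rr\right)\,\osc_{B_r}w\le \int_{B_R\setminus B_r}\frac{|\nabla w|}{|x|}\,dx.
\]
\end{itemize}
The second fact is then used {\it twice}. On a fixed annulus it only needs an $L^1$ bound on $\nabla w$, and it shows that $U$ is locally Lipschitz. The weight is therefore bounded away from zero, and a second use shows that $\nabla U$ is continuous. For $p>2$, we apply this to the stream function of $U$.

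There is thus no approximating problem to solve, no smoothness or convergence to establish for it, and no iteration. Second derivatives of solutions never appear, and the Lipschitz bound is a by-product. Only basic properties of Sobolev functions are used.
\vskip.2cm
The ingredients are not new when taken one at a time. The use of Lebesgue's argument for \eqref{weak} comes from \cite{LR}, and its version for discontinuous functions is Manfredi's weak monotonicity \cite{Ma}. Comparing a solution with its translates goes back to the Hilbert--Haar theory, see \cite[Chapter 1]{Gi}. It is used to bound gradients in \cite[Lemmas 2.1 and 2.2]{MX}, for solutions already known to be $C^1$. Proposition \ref{prop:caccio} is the usual difference quotient estimate for subquadratic growth (see \cite[Section 4]{Li} for the $p-$Laplacian), and is a discrete form of the integration by parts that \cite{BB} takes from \cite{FF}. De Silva and Savin \cite{DS} showed that one-sided ellipticity suffices for Lipschitz minimizers in the plane, and Lacombe and Lamy \cite{LL} combined this with duality; both work with a priori estimates for smooth solutions. The stream function for \eqref{weak} is described in \cite[Remark 1.2]{BB}, and in \cite{AL} for the $p-$Laplacian. Our contribution is the arrangement above, which makes all prior regularity unnecessary.

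\subsection{Plan of the paper}
Section \ref{sec:2} sets up the equation for difference quotients. The two facts above are proved in Sections \ref{sec:3} and \ref{sec:4}, and are combined in Section \ref{sec:5}. For completeness, Appendix \ref{sec:A} proves two standard lemmas on Sobolev functions, which do not involve the equation.

\section{Preliminaries}
\label{sec:2}

\subsection{Notation}
We write $B_r(x_0)$ for the open disc of center $x_0$ and radius $r$, and $B_r=B_r(0)$. The symbol $\osc$ stands for the essential oscillation, and $p'=p/(p-1)$. Constants denoted by $C$ depend on $p$ only. We set
\[
g_p(t)=|t|^{p-2}\,t,\qquad A_p(z)=\big(g_p(z_1),\,g_p(z_2)\big),\qquad t\in\mathbb{R},\ z\in\mathbb{R}^2,
\]
with $g_p(0)=0$. Thus \eqref{weak} reads $\mathrm{div}\,A_p(\nabla U)=0$, and $|A_p(z)|\le 2\,|z|^{p-1}$.

If $1<p\le 2$, then $g_p'(t)\ge (p-1)\,M^{p-2}$ for $0<|t|\le M$. Integrating this in each component gives
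\begin{equation}
\label{monotone}
\big(A_p(z)-A_p(\xi)\big)\cdot(z-\xi)\ge (p-1)\,(1+|z|+|\xi|)^{p-2}\,|z-\xi|^2,\qquad z,\xi\in\mathbb{R}^2.
\end{equation}

For $j\in\{1,2\}$ and $0<|h|<1$, we put
\[
\delta_hf(x)=\frac{f(x+h\,e_j)-f(x)}{h}.
\]
If $f\in W^{1,p}(B_5)$, then $\delta_h f=\int_0^1 f_{x_j}(\cdot+t\,h\,e_j)\,dt$ on $B_4$. Hence
\begin{equation}
\label{quotients}
\|\delta_hf\|_{L^p(B_4)}\le \|f_{x_j}\|_{L^p(B_5)}\qquad\mbox{ and }\qquad \lim_{h\to0}\|\delta_h f-f_{x_j}\|_{L^p(B_4)}=0.
\end{equation}
The same holds with $\mathbb{R}^2$ in place of both discs.

\subsection{The equation for difference quotients}
\label{sec:setting}
From here through Proposition \ref{prop:final}, we assume that $1<p\le 2$ and that $u\in W^{1,p}(B_5)$ satisfies
\begin{equation}
\label{normalized}
\|\nabla u\|_{L^p(B_5)}\le 1,\qquad \int_{B_5}A_p(\nabla u)\cdot\nabla\varphi\,dx=0\quad\mbox{ for all }\varphi\in W^{1,p}_0(B_5).
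\end{equation}
Given $j\in\{1,2\}$ and $0<h<1$, we define on $B_4$
\[
w=\delta_hu,\qquad X=\delta_h\big(A_p(\nabla u)\big),\qquad \mu=1+|\nabla u|+|\nabla u(\cdot+h\,e_j)|.
\]
Then $w\in W^{1,p}(B_4)$, $X\in L^{p'}(B_4;\mathbb{R}^2)$ and
\begin{equation}
\label{bounds}
\|w\|_{L^p(B_4)}+\|\mu\|_{L^p(B_4)}+\|A_p(\nabla u)\|_{L^{p'}(B_5)}\le C.
\end{equation}
Test functions are always extended by zero. Using $\varphi(\cdot-h\,e_j)$ and $\varphi$ in \eqref{normalized} and subtracting, we find
\begin{equation}
\label{differenced}
\int_{B_4}X\cdot\nabla\varphi\,dx=0,\qquad\mbox{ for all }\varphi\in W^{1,p}_0(B_4).
\end{equation}
Finally, \eqref{monotone} gives
\begin{equation}
\label{coercive}
X\cdot\nabla w\ge (p-1)\,\mu^{p-2}\,|\nabla w|^2,\qquad\mbox{ a.\,e. in }B_4.
\end{equation}

\section{A Caccioppoli inequality}
\label{sec:3}

No upper bound on $g_p'$ is available, so we move the difference quotient off the vector field in the error term.

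\begin{prop}
\label{prop:caccio}
In the setting of Subsection \ref{sec:setting},
\[
\int_{B_3}\mu^{p-2}\,|\nabla w|^2\,dx\le C\qquad\mbox{ and }\qquad \int_{B_3}|\nabla w|^p\,dx\le C.
\]
\end{prop}

\begin{proof}
Fix $\eta\in C^\infty_0(B_4)$ with $\eta=1$ on $B_3$, and set
\[
I=\int_{B_4}\eta^2\,\mu^{p-2}\,|\nabla w|^2\,dx,\qquad \Psi=w\,\nabla(\eta^2)\in W^{1,p}(\mathbb{R}^2;\mathbb{R}^2).
\]
We take $\varphi=\eta^2\,w$ in \eqref{differenced}. By \eqref{coercive} and a change of variables,
\[
(p-1)\,I\le -\int_{B_4}X\cdot\Psi\,dx=\int_{B_5}A_p(\nabla u)\cdot\delta_{-h}\Psi\,dx\le C\,\|\Psi_{x_j}\|_{L^p(\mathbb{R}^2)}.
\]
The last step uses H\"older's inequality, \eqref{bounds} and \eqref{quotients}. In particular, $I$ is finite. Since $\Psi_{x_j}=2\,\eta\,w_{x_j}\nabla\eta+w\,\nabla(\eta^2)_{x_j}$, we get from \eqref{bounds}
\[
I\le C\,\big(1+\|\eta\,\nabla w\|_{L^p(B_4)}\big).
\]
Now write $|\eta\,\nabla w|=(\eta^2\mu^{p-2}|\nabla w|^2)^{1/2}\,\mu^{(2-p)/2}$. H\"older's inequality and \eqref{bounds} give
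\[
\|\eta\,\nabla w\|_{L^p(B_4)}\le I^\frac12\,\|\mu\|_{L^p(B_4)}^\frac{2-p}{2}\le C\,I^\frac12.
\]
Therefore $I\le C\,(1+I^{1/2})$, so $I\le C$, and both estimates follow.
\end{proof}

\section{An oscillation estimate}
\label{sec:4}

The dimension enters here: a disc is bounded by a curve, and on a curve the $L^1$ norm of the gradient controls the oscillation.

\begin{prop}
\label{prop:osc}
In the setting of Subsection \ref{sec:setting}, for $0<r<R\le 3$ we have
\begin{equation}
\label{osc}
\log\left(\frac Rr\right)\,\osc_{B_r}w\le \int_{B_R\setminus B_r}\frac{|\nabla w|}{|x|}\,dx.
\end{equation}
\end{prop}

\begin{proof}
For almost every $s\in(r,R)$, there are numbers $a\le b$ such that
\[
b-a\le\int_{\partial B_s}|\nabla w|\,d\mathcal{H}^1\qquad\mbox{ and }\qquad (w-b)_+,\ (a-w)_+\in W^{1,p}_0(B_s),
\]
see Lemma \ref{lm:circles}. We test \eqref{differenced} with the function equal to $(w-b)_+$ in $B_s$ and to zero elsewhere. By \eqref{coercive},
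\[
0=\int_{B_s\cap\{w>b\}}X\cdot\nabla w\,dx\ge (p-1)\int_{B_s}\mu^{p-2}\,|\nabla (w-b)_+|^2\,dx.
\]
The weight is positive almost everywhere, so $(w-b)_+\in W^{1,p}_0(B_s)$ has zero gradient and must vanish. The same reasoning applies to $(a-w)_+$. Thus $a\le w\le b$ almost everywhere in $B_s$, and
\[
\osc_{B_r}w\le \int_{\partial B_s}|\nabla w|\,d\mathcal{H}^1,\qquad\mbox{ for a.\,e. }s\in(r,R).
\]
Dividing by $s$ and integrating over $(r,R)$ gives \eqref{osc}.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:5}

\subsection{Case $1<p\le 2$}
We begin with a normalized solution.

\begin{prop}
\label{prop:final}
Let $1<p\le 2$ and let $u$ satisfy \eqref{normalized}. Then
\[
\osc_{B_r}u_{x_j}\le \frac{C}{\sqrt{\log(1/r)}},\qquad 0<r<1,\quad j=1,2.
\]
\end{prop}

\begin{proof}
By \eqref{quotients}, $w=\delta_h u$ tends to $u_{x_j}$ almost everywhere in $B_4$ along a sequence $h\to0$. Uniform bounds on $|w|$ and on $\osc w$ therefore pass to $u_{x_j}$.
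\vskip.2cm\noindent
{\bf The gradient is bounded.} We use \eqref{osc} with $r=2$ and $R=3$. The second estimate of Proposition \ref{prop:caccio} gives $\osc_{B_2}w\le C$. Together with \eqref{bounds}, this yields
\[
\|w\|_{L^\infty(B_2)}\le \osc_{B_2}w+\frac{1}{|B_2|}\int_{B_2}|w|\,dx\le C.
\]
This holds for $j=1,2$, hence $\|\nabla u\|_{L^\infty(B_2)}\le C$.
\vskip.2cm\noindent
{\bf The oscillation decays.} We now know that $\mu\le C$ on $B_1$, for every $0<h<1$. As $p\le2$, the first estimate of Proposition \ref{prop:caccio} gives $\|\nabla w\|_{L^2(B_1)}\le C$. We use \eqref{osc} again, with $R=1$. By the Cauchy--Schwarz inequality,
\[
\log\left(\frac1r\right)\,\osc_{B_r}w\le \|\nabla w\|_{L^2(B_1)}\left(\int_{B_1\setminus B_r}\frac{dx}{|x|^2}\right)^\frac12\le C\,\sqrt{\log\left(\frac1r\right)}.
\]
It only remains to let $h\to0$.
\end{proof}

Let now $U$ be a local minimizer, and take any disc $B_{5R}(x_0)\Subset\Omega$. If $K>0$ is large enough, then $u(x)=U(x_0+R\,x)/(K\,R)$ satisfies \eqref{normalized}. Thus
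\[
\osc_{B_r(x_0)}U_{x_j}\le \frac{C\,K}{\sqrt{\log(R/r)}},\qquad 0<r<R,\quad j=1,2.
\]
In particular, for every $x_0\in\Omega$ this oscillation tends to zero with $r$. The averages of $U_{x_j}$ over $B_r(x_0)$ then converge at every $x_0$, and their limit is a continuous representative of $U_{x_j}$. A Sobolev function with continuous weak gradient has a $C^1$ representative, so the case $1<p\le2$ is proved.

\subsection{Case $p>2$}
Let $B\Subset\Omega$ be a disc. Equation \eqref{weak} says that the field
\begin{equation}
\label{field}
F=\big(g_p(U_{x_2}),\,-g_p(U_{x_1})\big)\in L^{p'}(B;\mathbb{R}^2)
\end{equation}
has zero distributional curl. By Lemma \ref{lm:poincare}, $F=\nabla V$ for some $V\in W^{1,p'}_{\rm loc}(B)$. The function $g_{p'}$ is odd and is the inverse of $g_p$, so
\begin{equation}
\label{dual}
A_{p'}(F)=(U_{x_2},\,-U_{x_1}).
\end{equation}
The right-hand side belongs to $L^p(B;\mathbb{R}^2)$ and has zero distributional divergence. Hence $V$ satisfies \eqref{weak} in $B$ with the exponent $p'\in(1,2)$. By the previous case, $F=\nabla V$ is continuous. Then \eqref{dual} shows that $\nabla U$ is continuous in $B$. This ends the proof of the Main Theorem. \qed

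\begin{oss}[Constant right-hand side]
Bousquet and Brasco avoid stream functions, in part because they wish to cover $\mathrm{div}\,A_p(\nabla U)=\lambda$ with $\lambda\in\mathbb{R}$. The present proof covers this equation too. For $p\le2$ nothing changes, since $\lambda$ cancels in \eqref{differenced}.

For $p>2$, define $F$ by \eqref{field}, so that \eqref{dual} still holds. Lemma \ref{lm:poincare} now gives $V$ with $\nabla V=F+(0,\lambda\,x_1)$. Put $w=\delta_hV-\lambda\,x_2$ if $j=1$, and $w=\delta_hV$ if $j=2$. Then $\nabla w=\delta_hF$, and $w$ converges in $L^{p'}_{\rm loc}$ to the sum of $F_j$ and a linear function. After rescaling, \eqref{bounds}--\eqref{coercive} hold with $F$ and $p'$ in place of $\nabla u$ and $p$, and with constants independent of $h$. The proofs of Propositions \ref{prop:caccio}, \ref{prop:osc} and \ref{prop:final} then show that $F$ is continuous, and hence so is $\nabla U$.
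\end{oss}

\appendix

\section{Two general tools}
\label{sec:A}

\begin{lm}[Restriction to circles]
\label{lm:circles}
Let $1<p<\infty$ and $f\in W^{1,p}(B_R)$. For almost every $s\in(0,R)$, there exist real numbers $a\le b$ such that
\[
b-a\le\int_{\partial B_s}|\nabla f|\,d\mathcal{H}^1\qquad\mbox{ and }\qquad (f-b)_+,\ (a-f)_+\in W^{1,p}_0(B_s).
\]
\end{lm}

\begin{proof}
Choose smooth functions $f_k$ with $\sum_k\|f_k-f\|_{W^{1,p}(B_R)}<\infty$. By Fubini's theorem in polar coordinates, for almost every $s$ we have $f_k\to f$ and $\nabla f_k\to\nabla f$ in $L^1(\partial B_s)$. Fix such an $s$, and let $a_k$ and $b_k$ be the minimum and the maximum of $f_k$ on $\partial B_s$. Then
\[
b_k-a_k\le\int_{\partial B_s}|\nabla f_k|\,d\mathcal{H}^1.
\]
The averages of $f_k$ over $\partial B_s$ are bounded, so $a_k$ and $b_k$ are bounded. Along a subsequence they converge to numbers $a\le b$, which satisfy the required inequality.

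The functions $(f_k-b_k)_+$ are Lipschitz on $\overline{B_s}$ and vanish on $\partial B_s$. They form a bounded sequence in the reflexive space $W^{1,p}_0(B_s)$ and converge to $(f-b)_+$ in $L^p(B_s)$. Hence $(f-b)_+\in W^{1,p}_0(B_s)$. The function $(a-f)_+$ is treated in the same way.
\end{proof}

\begin{lm}[Poincar\'e Lemma]
\label{lm:poincare}
Let $B$ be a disc and $1<q<\infty$. If $F\in L^q(B;\mathbb{R}^2)$ and $(F_1)_{x_2}=(F_2)_{x_1}$ in the sense of distributions, then $F=\nabla V$ for some $V\in W^{1,q}_{\rm loc}(B)$.
\end{lm}

\begin{proof}
We may assume that $B=B_1$. For $0<\varepsilon<1/2$, the mollified field $F^\varepsilon$ is smooth and curl free in $B_{1-\varepsilon}$. It is therefore the gradient of a smooth function $V^\varepsilon$, which we choose with zero average on $B_{1/2}$. For $1/2<s<1$ we have $F^\varepsilon\to F$ in $L^q(B_s)$. By Poincar\'e's inequality, $V^\varepsilon$ converges in $W^{1,q}(B_s)$ as $\varepsilon\to0$, and the limit has gradient $F$.
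\end{proof}

\end{document}
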